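\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}

\title{The Minimax Regret of the Restless $\varphi$-mixing Bandit Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Restless bandits with unknown, jointly stationary $\varphi$-mixing pay-offs are considered, with regret measured against the best switching policy that knows the process. Existing bounds for this problem are linear in the horizon $n$. It is shown that for pay-offs in a fixed finite set the minimax regret with $k$ arms is $n(\log k/\log n)^{1/2+o(1)}$, however slowly the process mixes. For $\psi$-mixing or finitely dependent pay-offs its exact order is $n\sqrt{\log k/\log n}$. The upper bounds are attained by one policy, which needs no knowledge of the mixing coefficients and uses $O(k)$ operations per round. The main step is an approximation theorem: a policy that discards its memory every $M$ rounds need lose only $M^{-1/2+o(1)}$ per round, uniformly in $k$. The lower bound holds for arbitrarily weak $1$-dependent pay-offs with sixteen values, and also for binary finitely dependent pay-offs. For pay-offs that range over an interval, regret of order $n\varphi_1$ is shown to be unavoidable.
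\end{abstract}

\section{Introduction}
In applications such as advertising and channel selection, the pay-offs of a multi-armed bandit are correlated over time and across arms, and they evolve whether or not they are observed. Such bandits are called \emph{restless} \citep{Whi}. A player who knows the process can use recent observations to decide when to switch, and may earn much more than any single arm. The natural benchmark is therefore the best switching policy.

This benchmark is well studied for Markov arms. Optimal control of general restless Markov arms is PSPACE-hard \citep{PT}, and \citet{GMS} give constant-factor approximations for special classes with known dynamics. For independent finite Markov chains whose states are seen when played, \citet{Ort} obtain regret $\tilde O(\sqrt n)$.

\citet{GK} dropped the Markov assumption, and asked when and how the best switching policy can be tractably approximated if the pay-offs are only jointly stationary and $\varphi$-mixing. They proved that the best arm loses at most $2n\varphi_1$ in $n$ rounds, gave an algorithm that finds this arm, and left lower bounds and strong dependence as open problems. The related work of \citet{AR} and \citet{Kha} also competes with fixed actions. \citet{RH} obtain asymptotic optimality in countable classes of dependent environments. We know of no published sublinear rate against the switching benchmark for the $\varphi$-mixing class, and of no corresponding lower bound.

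In this paper we determine the minimax regret of this problem, up to an arbitrarily small loss in the exponent in general, and up to a constant under $\psi$-mixing. The central question is how much memory a good policy needs. For prediction with full observation, \citet{Sha} show that a window of length $M$ loses $\sqrt{I/M}$ per round, where $I$ is the mutual information between past and future. They also show that this window length is necessary, and give conditional lower bounds on the sample size of efficient predictors. Theirs is the closest result to ours. It does not extend to bandits, where the past also tells the player \emph{where to look}; see Example~\ref{ex}. Finite-window results for partially observed control, such as \citet{KY}, assume a hidden Markov model with a stable filter, which we do not have. Our proof instead views a policy as a gambler, and shows that a long memory cannot offer favourable bets on many scales at once.

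Our contributions are the following.
\begin{itemize}
\item[i.] For finite-valued $\varphi$-mixing pay-offs, the best policy for $M$ rounds is within $M^{-1/2+o(1)}$ per round of the best policy for any longer horizon (Theorem~\ref{thm:approx}). This gives an additive approximation scheme for the whole class. Neither weak dependence nor summability of the coefficients is needed.
\item[ii.] An efficient policy has regret $n(\log k/\log n)^{1/2-o(1)}$, and regret $O(n\sqrt{\log k/\log n})$ under $\psi$-mixing (Theorem~\ref{thm:upper}).
\item[iii.] No policy, efficient or not, improves on $n\sqrt{\log k/\log n}$ (Theorem~\ref{thm:lower}). Under $\psi$-mixing, $k^{\Theta(1/\epsilon^2)}$ rounds are thus necessary and sufficient to come within $\epsilon$ per round of the best switching policy.
\item[iv.] For pay-offs in $[0,1]$, the linear term of \citet{GK} is optimal up to a constant (Proposition~\ref{prop:real}).
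\end{itemize}
Sections~\ref{sec:pre} and~\ref{sec:prob} fix the notation and the problem. The results are presented in Section~\ref{sec:main}, and Section~\ref{sec:out} lists what remains open. Longer proofs are in the appendices.

\section{Preliminaries}\label{sec:pre}
\paragraph{Notation.} We write $[k]=\{1,\dots,k\}$ and $a_{s..t}=(a_s,\dots,a_t)$. Logarithms are natural. Except in Section~\ref{sec:real}, $\X\subset[0,1]$ is a finite set with $q\ge2$ elements. A \emph{sign} is a $\{-1,1\}$-valued random variable, and it is \emph{fair} if its mean is zero.

\paragraph{Mixing coefficients.}
\begin{definition}
Let $X_t=(X_{t,1},\dots,X_{t,k})$, $t\ge1$, be a stationary $\X^k$-valued process. For $g\ge1$ let
\[
\varphi_g=\sup|P(V\mid U)-P(V)|,\qquad \psi_g=\sup\Bigl|\frac{P(V\mid U)}{P(V)}-1\Bigr|,
\]
where the suprema are over $t\ge1$, $s\ge0$, and events $U\in\sigma(X_{1..t})$ and $V\in\sigma(X_{t+g..t+g+s})$ of positive probability. The process is \emph{$\varphi$-mixing} if $\varphi_g\to0$, \emph{$\psi$-mixing} if $\psi_g\to0$, and \emph{$m$-dependent} if $\varphi_{m+1}=0$, in which case also $\psi_{m+1}=0$.
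\end{definition}
Both sequences are non-increasing. Every function of a stationary, irreducible, aperiodic finite Markov chain is $\psi$-mixing \citep{Bra}. If $U$ is as above and $F$ is a function of $X_{t+g..t+g+s}$ with values in $[0,b]$, then
\begin{equation}\label{eq:mix}
|E(F\mid U)-EF|\le b\varphi_g,\qquad |E(F\mid U)-EF|\le\psi_g\,EF .
\end{equation}

\paragraph{Biased signs.} A sign with mean $\pm\varepsilon$ has relative entropy at most $\varepsilon^2$ with respect to a fair sign. By Pinsker's inequality, the total variation distance between $j$ independent such signs and $j$ independent fair signs is at most
\begin{equation}\label{eq:pinsker}
\varepsilon\sqrt{j/2}.
\end{equation}

\section{Problem Formulation: Regret against the Best Switching Policy}\label{sec:prob}
There are $k\ge2$ arms, which may depend on each other. In round $t$ a policy $\pi$ selects an arm $\pi_t$, using its earlier pay-offs and an independent random seed. It then receives and observes $Y_t=X_{t,\pi_t}$. As in \citet{GK}, we put
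\[
v_n^*=\sup_\pi\sum_{t=1}^nEY_t,\qquad \R_\pi(n)=v_n^*-\sum_{t=1}^nEY_t .
\]
The supremum is attained by a deterministic policy, which may depend on the law of the process.

An \emph{envelope} is a non-increasing sequence $\Phi=(\Phi_g)_{g\ge1}$ in $[0,1]$ that tends to zero. Let $\mathcal P(\Phi)$ be the class of stationary $\X^k$-valued processes with $\varphi_g\le\Phi_g$ for all $g$. For a class $\mathcal P$, the \emph{minimax regret} is
\[
\R^*(n,\mathcal P)=\inf_\pi\sup_{P\in\mathcal P}\R_\pi(n).
\]
Our bounds are expressed through
\[
\rho=\min\{1,\ \log k/\log n\}.
\]

\section{Main Results}\label{sec:main}
\begin{theorem}[Minimax Regret]\label{thm:main}
Let $q\ge16$, let $\Phi$ be an envelope with $\Phi_1>0$, and let $\eta\in(0,1/2)$. There are $c,C>0$, depending only on $\X,\Phi,\eta$, such that for all $k\ge2$ and $n\ge1000$,
\[
c\,n\rho^{1/2}\le \R^*(n,\mathcal P(\Phi))\le C\,n\rho^{1/2-\eta}.
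\]
On the subclass where $\psi_g\le1/2$ for a fixed $g\ge2$, the same holds with $\eta=0$ and $C$ depending only on $q$ and $g$. The minimax regret is also of order $n\rho^{1/2}$ for $m$-dependent pay-offs in $\{0,1\}$, for fixed $m\ge m_0$ and all $n\ge n_0$, where $m_0,n_0$ are absolute constants.
\end{theorem}
The theorem follows from Theorems~\ref{thm:upper} and~\ref{thm:lower}. Section~\ref{sec:tools} introduces two tools for comparing policies with different histories, and Section~\ref{sec:approx} uses them to bound the value of a long memory. The algorithm is given in Section~\ref{sec:alg} and the lower bound in Section~\ref{sec:lower}. Section~\ref{sec:real} shows why a finite set of pay-offs is needed.

\subsection{Histories, Restarts, and the Mixing Property}\label{sec:tools}
One might expect that a policy which loses its memory recovers within the mixing time. This is false.

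\begin{example}\label{ex}
Let $I_1,I_2,\dots$ be independent and uniform on $[k]$. In round $t$, arm $I_t$ pays $I_{t+1}/k$ and the other arms pay $0$. The process is $1$-dependent. A policy that finds the paying arm once can follow it forever, so $\liminf_n v_n^*/n\ge1/2$. Until then it succeeds with probability $1/k$ per round, so $v_M^*/M\le M/k$. Recovery thus takes order $k$ rounds, although the past and the future share only $\log k$ nats of information.
\end{example}

Fix a price $v\in[0,1]$ per round. The \emph{net gain} of a policy is $S_s=\sum_{r=1}^s(Y_r-v)$, with $S_0=0$. Its increments lie in $[-1,1]$. A \emph{trial with range $[-a,b]$} is a policy together with a bounded stopping time $\tau$, determined by its observations and its seed, such that $-a\le S_s\le b$ for all $s\le\tau$. Its \emph{value} is $ES_\tau$. A trial of large value can be repeated at a profit, however long it lasts.

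\begin{lemma}[Repetition]\label{lem:rep}
Let $h\ge1$ be an integer and suppose that $v_M^*<vM-(a+b+h)$ for some $M$. Then every trial with range $[-a,b]$ has value less than $h+(a+b)\varphi_h$. If $\psi_h\le1/2$, its value is also less than $a+2h$.
\end{lemma}
\begin{proof}
Suppose that a trial violates one of the two bounds. Play in cycles, each consisting of $h$ rounds on arm $1$ followed by the trial with a new seed. Given the earlier seeds, the event that a cycle starts after round $t$ lies in $\sigma(X_{1..t})$. Apply \eqref{eq:mix} to $F=S_\tau+a$. Given the past, the expected net gain of the trial is at least $ES_\tau-(a+b)\varphi_h$, and also at least $(ES_\tau+a)/2-a$ if $\psi_h\le1/2$. In either case it is at least $h$.

Each cycle therefore has non-negative conditional expected net gain. At most $M$ cycles begin within the first $M$ rounds, so the expected net gain at the end of the last of them is non-negative. The part of it earned after round $M$ is at most $a+b+h$. Hence $v_M^*\ge vM-(a+b+h)$, a contradiction.
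\end{proof}

Now fix $n$ and a deterministic optimal policy $\pi^*$ for horizon $n$. We regard $\pi^*$ as a map from all finite pay-off sequences to $[k]$, extended arbitrarily where necessary. Let $Y_t$ be its pay-offs, $Z_t$ its net gain, and $\F_t=\sigma(Y_{1..t})$. For $0\le t\le n$ define the event
\[
A_t(a,b)=\{\exists\,t'\in(t,n]:\ Z_{t'}\ge Z_t+b\ \text{ and }\ Z_s\ge Z_t-a\text{ for all }s\in[t,t']\}.
\]
Fix $g\ge1$ and a history $y\in\X^t$ of positive probability. The \emph{impersonator} draws $W$ uniformly from $\X^g$ and then, starting in round $1$, plays as $\pi^*$ would after the history $(y,W)$. Its net gain $S_s$, $s\le n$, is a function of $(W,X_{1..n})$.

Let $Q$ be the law of $(W,X_{1..n})$. Let $P'$ be the law of $(Y_{t+1..t+g},X_{t+g+1..t+g+n})$ given $Y_{1..t}=y$. These are laws on the same finite set, and we regard $S$ as a function on that set.

\begin{lemma}[Impersonation]\label{lem:imp}
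\emph{(a)} There is a function $f$ with $0\le f\le q^g$ such that $P'-fQ$ is a non-negative measure of mass at most $\varphi_g$. Moreover $P'\le(1+\psi_g)q^gQ$.

\emph{(b)} If $b>g$, then $P(A_t(a,b)\mid Y_{1..t}=y)$ is at most the $P'$-probability that $S$ reaches at least $b-g$ within $n$ rounds without first dropping below $-a-g$.
\end{lemma}
\begin{proof}
Write $Q(w,\omega)=q^{-g}Q(\omega)$. By stationarity, the marginals $P'(\omega)$ and $Q(\omega)$ are within $\varphi_g$ in total variation, and $P'(\omega)\le(1+\psi_g)Q(\omega)$. The second claim of (a) follows from $P'(w,\omega)\le P'(\omega)$. For the first, define $f$ by
\[
f(w,\omega)Q(w,\omega)=P'(w\mid\omega)\min\{P'(\omega),Q(\omega)\},
\]
with $f=0$ where $Q$ vanishes. For (b), note that under $P'$ we have $S_s=Z_{t+g+s}-Z_{t+g}$, and that $|Z_{t+g}-Z_t|\le g$. The time $t'$ in the definition of $A_t(a,b)$ exceeds $t+g$ because $b>g$.
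\end{proof}

\subsection{Approximation Error}\label{sec:approx}
\begin{theorem}\label{thm:approx}
Let $n\ge M\ge1$.
\begin{itemize}
\item[(i)] For every envelope $\Phi$ and every $\eta\in(0,1/2)$ there is $C=C(\Phi,q,\eta)$ such that every process in $\mathcal P(\Phi)$, with any number of arms, satisfies
\[
v_n^*/n-v_M^*/M\le C\,M^{-1/2+\eta}.
\]
\item[(ii)] If $\psi_g\le1/2$, then $v_n^*/n-v_M^*/M\le14\sqrt{g\,q^g/M}$.
\end{itemize}
\end{theorem}
We prove (ii) here. It uses the last-passage times familiar from the rising sun lemma.

\begin{proof}[Proof of (ii)]
Let $x=\sqrt{2gq^gM}$, so that $x>g$, and put $v=(v_M^*+4x)/M$. If $v>1$ the claim is immediate, so assume $v\le1$.

Stop the impersonator when $S\ge x-g$, when $S<-g$, or after $n$ rounds. This is a trial with range $[-g-1,x]$. Since $x+2g+1<4x$, Lemma~\ref{lem:rep} with $h=g$ gives $E_Q(S_\tau+g+1)<4g+2\le6g$. By Markov's inequality, $Q(S_\tau\ge x-g)\le6g/x$. Lemma~\ref{lem:imp} now yields
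\[
P(A_t(0,x))\le 9gq^g/x\qquad\text{for every }t.
\]
For each integer $\ell$ with $0\le\ell\le Z_n-x$, consider the last $t\le n$ with $Z_t\le\ell$. Then $t<n$, the event $A_t(0,x)$ occurs, and $\ell-1<Z_t\le\ell$. So different values of $\ell$ give different times, and $Z_n-x\le\sum_{t<n}\mathbf 1_{A_t(0,x)}$. Therefore
\[
\frac{v_n^*}{n}=v+\frac{EZ_n}{n}\le\frac{v_M^*}{M}+\frac{5x}{M}+\frac{9gq^g}{x}\le\frac{v_M^*}{M}+14\sqrt{\frac{gq^g}{M}}.\qedhere
\]
\end{proof}

This argument transfers an event of probability about $1/x$ from $Q$ to $P'$. Under $\varphi$-mixing the transfer has an additive error $\varphi_g$, and making that error small is paid for by the factor $q^g$. Part (i) therefore needs a different argument, given in Appendix~\ref{app:approx}. There we show that at any moment the history offers a favourable bet on only boundedly many scales, and that a process with this property cannot rise much faster than a random walk.

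\begin{corollary}[Approximation Scheme]
Fix $\Phi$, $q$ and $\epsilon>0$. For a process in $\mathcal P(\Phi)$ with known finite-dimensional probabilities, one can compute in time polynomial in $k$ a policy whose regret is at most $\epsilon n+O(1)$ for all $n$.
\end{corollary}
\begin{proof}
Choose $M$ so that the bound in (i) is at most $\epsilon$; it does not depend on $k$. Backward induction over the $(kq)^M$ sequences of arms and pay-offs gives an optimal policy for $M$ rounds. Restarting it every $M$ rounds earns $v_M^*$ per block, by stationarity.
\end{proof}

\subsection{An Exponential Weights Approach}\label{sec:alg}
It remains to learn the best policy for $M$ rounds. Sampling at data-dependent times can destroy the mixing property \citep[Section~4.1]{GK}. We avoid this difficulty by treating the blocks as adversarial. Algorithm~\ref{alg} is the method of \citet{Auer} applied to decision trees, with weights maintained by a recursion in the style of \citet{HS}. Such algorithms are known for extensive-form games \citep{Far,Koz}. What is new is the guarantee against $v_n^*$.

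A \emph{history} is a sequence $u=(a_1,y_1,\dots,a_s,y_s)$ of arms and pay-offs with $s\le M$. It is a \emph{path} if $s=M$.

\begin{algorithm}[t]
\caption{Exponential weights on blocks.}\label{alg}
\begin{algorithmic}[1]
\Require Number $k$ of arms, pay-off set $\X$, horizon $n\ge(kq)^2$
\State $M\gets\lfloor\log n/(2\log(kq))\rfloor$,\quad $T\gets\lfloor n/M\rfloor$,\quad $\lambda\gets\sqrt{2q^M\log k/(Tk^M)}$
\State Set $G(z)=1$ for each path $z$. For shorter histories maintain $G(u)=\sum_{a\in[k]}\prod_{y\in\X}G(u,a,y)$.
\For{each of the $T$ blocks of $M$ rounds}
\State Start from the empty history. At history $u$, play $a$ with probability $\prod_yG(u,a,y)/G(u)$.
\State Let $z$ be the resulting path and $p$ the product of the $M$ probabilities used.
\State $G(z)\gets G(z)\exp(-\lambda\ell(z)/p)$, where $\ell(z)=1-\frac1M\sum_{s=1}^My_s$.
\EndFor
\State Play arbitrarily in the remaining rounds.
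\end{algorithmic}
\end{algorithm}

An update changes $G$ only along one path, and at unvisited histories $G$ depends only on the length. The algorithm therefore uses $O(k+q)$ real operations per round. For $n<(kq)^2$ we let it play arbitrarily.

\begin{theorem}[Regret Bound]\label{thm:upper}
Let $n\ge2$. For every process in $\mathcal P(\Phi)$ and every $\eta\in(0,1/2)$, Algorithm~\ref{alg} satisfies
\[
\R(n)\le C(\Phi,q,\eta)\,n\rho^{1/2-\eta}.
\]
For every stationary process with $\psi_g\le1/2$ it satisfies
\[
\R(n)\le28\,n\sqrt{\frac{g\,q^g\log(kq)}{\log n}}+n^{3/4}\sqrt{\log n}+\log n .
\]
\end{theorem}
The proof is in Appendix~\ref{app:upper}. Note that the algorithm is not told $\Phi$, $g$ or $\eta$.

\subsection{A Matching Lower Bound}\label{sec:lower}
\begin{theorem}\label{thm:lower}
\emph{(i)} Suppose that $\X$ contains $x_1<\dots<x_{16}$, and let $\gamma=(x_9-x_8)/2$. Let $\Phi_1\in(0,1]$, $k\ge2$ and $n\ge1000$. For every policy there is a stationary $1$-dependent process with $\varphi_1\le\Phi_1$ on which
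\[
\R(n)\ge\gamma\,\Phi_1\,n\sqrt\rho/13000 .
\]
\emph{(ii)} There are absolute constants $m_0,n_0,c>0$ with the following property. For all $k\ge2$, all $n\ge n_0$ and every policy, there is a stationary $m_0$-dependent process with pay-offs in $\{0,1\}$ on which $\R(n)\ge cn\sqrt\rho$.
\end{theorem}
The proof is in Appendix~\ref{app:lower}. Time is cut into random epochs of mean length $w\approx2\log n/\log k$. In each epoch the arms carry a bias of order $w^{-1/2}$, slightly too small to be detected within the epoch. Its direction is revealed in the preceding epoch to a player who pulls a secret sequence of $w$ arms. A learner cannot find this sequence among the $k^w\ge n^2$ candidates.

The secret sequence is a combination lock, as in \citet{KAL}, and biased parities also appear in the lower bounds of \citet{Sha}. The additional requirement here is that the process be stationary and exactly $1$-dependent. Together with the proof of Theorem~\ref{thm:upper}, the lower bound shows that the exponent $1/2$ in Theorem~\ref{thm:approx} cannot be increased.

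\subsection{Real-valued Pay-offs: the Linear Term is Necessary}\label{sec:real}
\begin{proposition}\label{prop:real}
Let $\X=[0,1]$. For every envelope $\Phi$ and all $k,n\ge2$,
\[
\Phi_1(n-2)/4\le\R^*(n,\mathcal P(\Phi))\le2\Phi_1n+\sqrt{2nk\log k}.
\]
\end{proposition}
\begin{proof}
Let $\mu^*=\max_iEX_{1,i}$. By \citet[Proposition~9]{GK}, $v_n^*\le n\mu^*+2n\varphi_1$. The Exp3 algorithm earns at least $n\mu^*-\sqrt{2nk\log k}$ in expectation \citep[Theorem~3.1]{BC}. This proves the upper bound.

For the lower bound, let $U_t$ be uniform on $[n^2]$ and let $\xi_t$ be signs with mean $\Phi_1$, all independent. Put $s_1=1$ and $s_i=-1$ for $i\ge2$. For $\theta:[n^2]\to\{-1,1\}$ define
\[
X_{t,i}=\frac{1+s_i\,\theta(U_{t-1})\,\xi_t}{4}+\frac{U_t}{2n^2}.
\]
This process is stationary and $1$-dependent. The past affects the future only through the mean $\pm\Phi_1$ of one sign, so $\varphi_1\le\Phi_1$. Every pay-off reveals $U_t$. Up to a term common to all policies, the expected total pay-off is $\frac{\Phi_1}{4}\sum_tE[s_{\pi_t}\theta(U_{t-1})]$.

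A policy that knows $\theta$ makes this sum at least $n-1$. Now fix any policy and draw $\theta$ uniformly. Given $U_{0..t-1}$, if $U_{t-1}\notin\{U_0,\dots,U_{t-2}\}$ then $\theta(U_{t-1})$ is a fair sign independent of $\pi_t$. Each term is thus at most $1/n$ on average, and for some $\theta$ the sum is at most $1$.
\end{proof}

\section{Outlook}\label{sec:out}
For finite-valued pay-offs, mixing alone is enough to approach the best switching policy efficiently, and the mixing rate does not affect the exponent of the regret. Three questions remain. First, we do not know whether $\eta$ can be removed from Theorem~\ref{thm:approx}(i), even for summable coefficients. Second, our constants are exponential in the lag at which the joint process mixes. Example~\ref{ex} shows that the constant in Theorem~\ref{thm:approx} must grow polynomially with $q$, but we have not determined its true dependence on the lag. Third, our lower bounds use dependence between the arms, so independent arms might allow a faster rate.

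\appendix
\section{Proof of Theorem~\ref{thm:approx}(i)}\label{app:approx}
We may assume $M\ge2$. Choose the following integers, in this order:
\begin{itemize}
\item a multiple $K\ge128$ of $4$ with $\log128/(2\log K)\le\eta/2$;
\item $g\ge1$ with $\Phi_g\le1/K$, and $D=q^g$;
\item $h\ge g$ with $\Phi_h\le1/(4KD)$;
\item $d$ with $K^d\ge4KD$, and $N=d(1+K^2D)$.
\end{itemize}
They depend only on $\Phi,q,\eta$. Put
\[
x_j=hK^j\quad(j\ge0),\qquad J=\Bigl\lceil\frac{\log M}{2\log K}\Bigr\rceil\ge1,\qquad v=\frac{v_M^*+3x_J}{M}.
\]
If $v>1$ then $v_n^*/n-v_M^*/M\le3x_J/M\le3hK/\sqrt M$, and we are done. So assume $v\le1$, and use the notation of Section~\ref{sec:tools}. For $1\le j\le J$ we have $2x_j+h<3x_J$. By Lemma~\ref{lem:rep},
\begin{equation}\label{eq:nogain}
\text{every trial with range $[-x_j,x_j]$ has value less than }h+2x_j\varphi_h .
\end{equation}
For $1\le j\le J$ let $A_t^j=A_t(3x_{j-1},x_j/2)$. We call scale $j$ \emph{favourable at time $t$} if $P(A_t^j\mid\F_t)>32/K$. A martingale with increments in $[-1,1]$ would give this event probability less than $8/K$.

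\subsection{Few Scales are Favourable}
The next lemma rests on the convergence of likelihood ratio martingales, as in the merging of opinions of \citet{BD}.

\begin{lemma}\label{lem:few}
Almost surely, at each time $t\le n$ at most $N$ scales are favourable.
\end{lemma}
\begin{proof}
Fix $t$ and a history $y$ of positive probability, and take $S,P',Q,f$ from Lemma~\ref{lem:imp}. For $1\le j\le J$ let $\tau_j$ be the first $s$ with $S_s\ge x_j/4$ or $S_s<-4x_{j-1}$, capped at $n$. Then $\tau_1\le\dots\le\tau_J$. For $s\le\tau_j$ we have $-5x_{j-1}\le S_s\le x_j$, and in particular $|S_s|\le x_j$.

Let $f_j$ be the $Q$-conditional expectation of $f$ given $W$ and the pay-offs observed up to $\tau_j$. Then $(f_j)$ is a $Q$-martingale with values in $[0,D]$, and $E_Qf^2\le D\,E_Qf\le D$. Norms below are in $L^2(Q)$.

Suppose that $j>d$ is favourable. Since $g\le x_{j-1}\le x_j/4$, Lemma~\ref{lem:imp}(b) gives $P'(S_{\tau_j}\ge x_j/4)>32/K$. Hence
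\[
E_{P'}S_{\tau_j}\ge\frac{32}{K}\cdot\frac{x_j}{4}-\frac{5x_j}{K}=\frac{3x_j}{K}.
\]
By Lemma~\ref{lem:imp}(a),
\begin{equation}\label{eq:tilt}
E_Q[f_jS_{\tau_j}]=E_Q[fS_{\tau_j}]\ge\frac{3x_j}{K}-\varphi_gx_j\ge\frac{2x_j}{K}.
\end{equation}
Put $i=j-d$ and consider the following trial. Run the impersonator until $\tau_i$. Then, with probability $f_i/D$, continue until $\tau_j$; otherwise stop. The trial has range $[-x_j,x_j]$. By \eqref{eq:tilt} and the Cauchy--Schwarz inequality, its value is
\[
E_Q\Bigl[\Bigl(1-\frac{f_i}{D}\Bigr)S_{\tau_i}\Bigr]+\frac1DE_Q[f_iS_{\tau_j}]
\ \ge\ -x_i+\frac{x_j}{D}\Bigl(\frac2K-\|f_j-f_i\|\Bigr).
\]
Comparing with \eqref{eq:nogain} and using $h\le x_i$, we obtain
\[
\|f_j-f_{j-d}\|\ge\frac2K-\frac{2D}{K^d}-2D\varphi_h\ge\frac1K .
\]
On the other hand, martingale increments are orthogonal. Summing separately over the residue classes modulo $d$ gives $\sum_{j>d}\|f_j-f_{j-d}\|^2\le dD$. So at most $dDK^2$ of the scales $j>d$ are favourable.
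\end{proof}

\subsection{Counting Upcrossings}
For $0\le j\le J$, a \emph{$j$-climb} consists of a level $\ell\in x_j\mathbb Z$ and times $0\le s<t\le n$ such that
\[
Z_s\le\ell,\qquad Z_t\ge\ell+x_j,\qquad \ell<Z_u<\ell+x_j\ \text{ for }s<u<t .
\]
Climbs with the same $j$ and the same level occupy disjoint time intervals. Since $x_j\ge1$, at most one $j$-climb ends at any given time.

A $j$-climb is \emph{$r$-clean} if at each time in $(s,t]$ at most $r$ of the scales $1,\dots,j$ are favourable. Whether an $r$-clean $j$-climb ends at $t$, and at which level, is determined by $\F_t$. Let $U(r,j)$ be the expected number of $r$-clean $j$-climbs. Then $U(-1,j)=0$ and $U(r,0)\le n$.

\begin{lemma}\label{lem:climb}
For $r\ge0$ and $1\le j\le J$,
\[
U(r,j)\le\frac{128}{K^2}\,U(r,j-1)+\frac4K\,U(r-1,j-1).
\]
\end{lemma}
\begin{proof}
Write $x=x_{j-1}$. Given a $(j-1)$-climb with level $\ell'$ and end time $t'$, let $\sigma$ be the first time in $[t',n]$ at which $Z_\sigma\le\ell'+3x$ and scale $j$ is not favourable. Call the climb \emph{successful} if $\sigma$ exists and $A_\sigma^j$ occurs. As $\sigma$ is a stopping time at which scale $j$ is not favourable, the probability of success given $\F_{t'}$ is at most $32/K$. Summing over $t'$, the expected number of successful $r$-clean $(j-1)$-climbs is at most $(32/K)\,U(r,j-1)$.

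Now consider an $r$-clean $j$-climb with level $\ell$ and times $s<t$. For $0\le i<K$, let $s_i$ be the last time in $[s,t]$ with $Z\le\ell+ix$. Let $t_i$ be the first later time with $Z\ge\ell+(i+1)x$. These times define an $r$-clean $(j-1)$-climb $\Gamma_i$ with level $\ell+ix$. Moreover $t_{i-1}\le s_i+1$ for $i\ge1$. We claim that for $1\le i\le K/4$,
\[
\Gamma_i\text{ is $(r-1)$-clean}\qquad\text{or}\qquad\Gamma_{i-1}\text{ is successful.}
\]
If scale $j$ is favourable throughout $(s_i,t_i]$, the first alternative holds. Otherwise it is not favourable at some $u\in(s_i,t_i]$. Then $u\ge t_{i-1}$ and $Z_u\le\ell+(i+2)x$. So the time $\sigma$ belonging to $\Gamma_{i-1}$ exists, and it satisfies $s_{i-1}<\sigma\le t$ and $Z_\sigma\le\ell+(i+2)x$. Throughout $[\sigma,t]$ we have $Z>\ell+(i-1)x\ge Z_\sigma-3x$. Also
\[
Z_t\ge\ell+Kx\ge Z_\sigma+(K-i-2)x\ge Z_\sigma+x_j/2 .
\]
Thus $A_\sigma^j$ occurs, which proves the claim.

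Different $j$-climbs give different climbs $\Gamma_i$, because either their ranges of levels or their time intervals are disjoint. Summing the claim over $i$ and over all $r$-clean $j$-climbs, and taking expectations, gives
\[
\frac K4\,U(r,j)\le\frac{32}{K}\,U(r,j-1)+U(r-1,j-1).\qedhere
\]
\end{proof}

\subsection{Conclusion of the Proof}
By Lemma~\ref{lem:climb} and induction on $j$,
\[
U(r,j)\le n\,(128/K^2)^j\,(1+jK)^r .
\]
By Lemma~\ref{lem:few}, almost surely every $J$-climb is $N$-clean. Since $Z_0=0$, there are at least $Z_n/x_J-1$ of them. Hence $EZ_n\le x_J(1+U(N,J))$, and as $n\ge M$,
\[
\frac{v_n^*}{n}=v+\frac{EZ_n}{n}\le\frac{v_M^*}{M}+\frac{4hK^J}{M}+h\Bigl(\frac{128}{K}\Bigr)^J(1+JK)^N .
\]
We have $\sqrt M\le K^J\le K\sqrt M$ and $128^J\le128M^{\eta/2}$. Also $(1+JK)^N=O(M^{\eta/2})$, since $J=O(\log M)$. The last two terms are therefore at most $C(\Phi,q,\eta)M^{-1/2+\eta}$. \qed

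\section{Proof of Theorem~\ref{thm:upper}: Regret Bound}\label{app:upper}
If $n<(kq)^2$, both bounds follow from $\R(n)\le n$. So assume $M\ge1$.

Let $\mathcal E$ be the set of deterministic policies for $M$ rounds, that is, of maps $\bigcup_{s<M}\X^s\to[k]$. Then $\log|\mathcal E|\le q^M\log k$. Say that $e\in\mathcal E$ \emph{agrees} with a path if $e(y_{1..s-1})=a_s$ for all $s\le M$. Give $e$ the weight $\prod G(z)$, where the product is over the paths $z$ with which it agrees.

By backward induction, $G(u)$ is the total weight of the continuation policies from $u$. Consequently, within block $b$ the algorithm acts as if it drew $e$ from the distribution $P_b$ proportional to these weights. The number $p$ is the $P_b$-probability that $e$ agrees with the realized path.

Fix the entire array of pay-offs. In block $b$ each $e$ would produce a path $z_b(e)$, and at most $k^M$ different paths arise in this way. The policy $e$ agrees with the realized path $z$ exactly when $z_b(e)=z$. Thus the algorithm runs exponential weights on the estimates
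\[
\hat\ell_b(e)=\ell(z)\,\mathbf 1\{z_b(e)=z\}/p .
\]
Given the earlier blocks, $\hat\ell_b(e)$ has mean $\ell(z_b(e))$, and $\sum_eP_b(e)\hat\ell_b(e)^2=\ell(z)^2/p$ has mean at most $k^M$. Moreover $\sum_eP_b(e)\hat\ell_b(e)=\ell(z)$. For non-negative losses and any $e^*\in\mathcal E$, exponential weights satisfies
\[
\sum_b\sum_eP_b(e)\hat\ell_b(e)-\sum_b\hat\ell_b(e^*)\le\frac{\log|\mathcal E|}{\lambda}+\frac\lambda2\sum_b\sum_eP_b(e)\hat\ell_b(e)^2 ;
\]
see the proof of Theorem~3.1 in \citet{BC}. Take expectations and multiply by $M$. The algorithm's expected pay-off falls short of that of $e^*$ by at most
\[
M\sqrt{2T(kq)^M\log k}\le n^{3/4}\sqrt{\log n},
\]
where we used $TM\le n$, $(kq)^M\le\sqrt n$ and $2M\log k\le\log n$.

Let $e^*$ attain $v_M^*$, and average over the pay-offs. By stationarity $e^*$ earns $Tv_M^*\ge nv_M^*/M-M$. Hence
\[
\R(n)\le n\Bigl(\frac{v_n^*}{n}-\frac{v_M^*}{M}\Bigr)+n^{3/4}\sqrt{\log n}+M .
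\]
Both bounds now follow from Theorem~\ref{thm:approx}, because $\log n/(4\log(kq))\le M\le\log n$ and $\log(kq)\le(1+\log_2q)\log k$. \qed

\section{Proof of Theorem~\ref{thm:lower}: Lower Bound}\label{app:lower}
\subsection{The Process}
Let
\[
w=\max\{2,\lceil2\log n/\log k\rceil\},\qquad\varepsilon=\frac{\Phi_1}{150\sqrt w},
\]
where $\Phi_1=1$ in part (ii). Then $k^w\ge n^2$ and $w\le3/\rho$, and $n\ge40w$ for $n\ge1000$. For $t\in\mathbb Z$ take the following mutually independent \emph{base variables}:
\begin{itemize}
\item $m_t\in\{0,1\}$, equal to $1$ with probability $1/w$, in which case $t$ is a \emph{mark};
\item fair signs $r_t$, $\zeta_t$ and $u_{t,1},\dots,u_{t,k}$;
\item a sign $\xi_t$ with mean $\varepsilon$.
\end{itemize}
An \emph{epoch} is an interval $(a,b]$ between consecutive marks. Given a secret $\theta\in[k]^w$, this epoch produces the \emph{key}
\[
\kappa_b=\begin{cases}\prod_{j=1}^wu_{a+j,\theta_j}\prod_{s=a+w+1}^bu_{s,1}&\text{if }b-a\ge w,\\ \zeta_b&\text{otherwise.}\end{cases}
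\]
If $b$ is the last mark strictly before $t$, put
\[
\delta_t=\kappa_b\prod_{b<s<t}r_s,\qquad B_t=\delta_t\xi_t .
\]
Let $s_1=1$ and $s_i=-1$ for $i\ge2$. In round $t$, arm $i$ shows the symbol $(m_t,r_t,u_{t,i},s_iB_t)$. For part (i), encode the sixteen symbols as $x_1,\dots,x_{16}$, using the eight largest values for the symbols whose last coordinate is $+1$. Call the resulting stationary law $P_\theta$.

Let $\mathcal H_t$ be generated by the base variables up to time $t$. Then $X_t$ is $\mathcal H_t$-measurable, $\delta_t$ is $\mathcal H_{t-1}$-measurable, and
\begin{equation}\label{eq:pay}
E(X_{t,i}\mid\mathcal H_{t-1})=\mu+\Delta\varepsilon\,s_i\delta_t
\end{equation}
for constants $\mu$ and $\Delta\ge\gamma$ that do not depend on $i$ or $t$.

\begin{lemma}\label{lem:dep}
Under $P_\theta$ the process is $1$-dependent and $\varphi_1\le2\varepsilon\sqrt w\le\Phi_1$.
\end{lemma}
\begin{proof}
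Fix $t$ and let $b<c$ be the first two marks after $t$. The future $X_{t+1},X_{t+2},\dots$ is a function of $\delta_{t+1}$, of $\kappa_b$, and of the base variables after $t$ other than $\zeta_b$.

Suppose $m_t=1$. Then $\kappa_b$ is a function of the base variables after $t$. Also $\delta_{t+1}=\kappa_t$ either contains a factor $u_{t,i}$ or equals $\zeta_t$. So it is a fair sign, independent of $\mathcal H_{t-1}$ and of the base variables after $t$.

Suppose $m_t=0$. Then $\delta_{t+1}=\delta_tr_t$, and $\kappa_b$ either contains a factor $u_{t,i}$ or equals $\zeta_b$. So $(\delta_{t+1},\kappa_b)$ is uniform on $\{-1,1\}^2$, independently of $\mathcal H_{t-1}$ and of the base variables after $t$ other than $\zeta_b$.

In both cases the conditional law of the future does not depend on $\mathcal H_{t-1}$. Since $m_t$ is independent of $\mathcal H_{t-1}$, the process is $1$-dependent.

Next replace $B_{t+1},\dots,B_c$ by independent fair signs. The modified future is independent of $\mathcal H_t$. Given all base variables except $\xi_{t+1..c}$, the replaced signs were independent with means $\pm\varepsilon$. By \eqref{eq:pinsker} and $E(c-t)=2w$, the law of the true future given $\mathcal H_t$ is within $\varepsilon\sqrt w$ of the law of the modified future. The same then holds for its unconditional law, so $\varphi_1\le2\varepsilon\sqrt w$.
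\end{proof}

\subsection{Playing with and without the Secret}
To treat both parts together, consider a game that is slightly more generous than the bandit problem. In round $t$ the player chooses $i_t\in[k]$ and sees $(m_t,r_t,u_{t,i_t})$. It then chooses a sign $\sigma_t$ and sees $B_t$. Its \emph{score} after $L$ rounds is $\sum_{t=1}^LE[\sigma_t\delta_t]$. Playing arm $i$ corresponds to choosing $i_t=i$ and $\sigma_t=s_i$.

\begin{lemma}\label{lem:know}
If $L\ge40w$, a bandit policy that knows $\theta$ has score at least $L/30$.
\end{lemma}
\begin{proof}
At each observed mark, toss a fair coin to label the coming epoch \emph{reading} or \emph{betting}. In a reading epoch, play $\theta_1,\dots,\theta_w$ and then arm $1$. In a betting epoch that follows a reading epoch of length at least $w$, the key and hence $\delta_t$ are known, so play an arm with $s_i=\delta_t$. In all other rounds play arm $1$.

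Given the marks and the coins, $\delta_t$ is fair. The score is therefore the expected number of rounds in which the policy bets with a known key. Let $a<b$ be the last two marks before $t$. Then $P(b-a\ge w)=(1-1/w)^{w-1}\ge1/e$. For $t\ge L/2$, Markov's inequality gives $P(a<1)\le E(t-a)/t=2w/t\le1/10$. Each such round thus counts with probability at least $(1/e-1/10)/4\ge1/15$.
\end{proof}

\begin{lemma}\label{lem:blind}
If $L\le n$ and $\theta$ is uniform on $[k]^w$, every player has average score at most $L/100+2$.
\end{lemma}
\begin{proof}
We may assume that the player is deterministic. Let $P_0$ be the law obtained by taking $\kappa_b=\zeta_b$ for all $b$.

Under $P_0$, reveal all the variables $m$, $r$ and $u$. If $b$ is the last mark before $t$, the only information on $\zeta_b$ available when $\sigma_t$ is chosen lies in $B_{b+1},\dots,B_{t-1}$. After removing the known factors, these are $j=t-b-1$ independent signs with mean $\varepsilon\zeta_b$. Given the marks, the expectation of $\sigma_t\delta_t$ is at most the total variation distance between their laws for $\zeta_b=1$ and for $\zeta_b=-1$. By \eqref{eq:pinsker} this is at most $\varepsilon\sqrt{2j}$. Since $Ej=w-1$, the score under $P_0$ is at most $L\varepsilon\sqrt{2w}\le L/100$.

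Now fix a sequence $i_{1..L}$ that does not contain $\theta$ as a block of consecutive entries, and condition on the marks. Under $P_\theta$, every key either equals some $\zeta_b$ or contains a factor $u_{t,i}$ that is not displayed along $i_{1..L}$. Different keys involve different factors. The keys are therefore independent fair signs, independent of the displayed $u$'s and of all $r$'s and $\xi$'s. So the observations along $i_{1..L}$, together with $\delta_{1..L}$, have the same joint law under $P_\theta$ and under $P_0$.

Whether the player chooses $i_{1..L}$ is determined by these observations. Hence the two joint laws of the transcript and $\delta_{1..L}$ agree outside the event $H_\theta$ that the player's choices contain $\theta$ as a block. The two scores thus differ by at most $2L\,P_0(H_\theta)$. The average of $P_0(H_\theta)$ over $\theta$ is at most $L/k^w\le1/n$.
\end{proof}

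\paragraph{Proof of (i).} By \eqref{eq:pay} and Lemmas~\ref{lem:know} and~\ref{lem:blind} with $L=n$, for every policy there is a $\theta$ with
\[
\R(n)\ge\gamma\varepsilon\Bigl(\frac n{30}-\frac n{100}-2\Bigr)\ge\frac{\gamma\varepsilon n}{50}\ge\frac{\gamma\Phi_1n\sqrt\rho}{13000}.
\]
Lemma~\ref{lem:dep} gives the mixing properties. \qed

\subsection{Binary Pay-offs}
We write each symbol in binary. Frames of a fixed length would make the process periodic, so we use the following theorem of \citet{HL}. Suppose that a set of two-sided sequences over a finite alphabet is defined by a list of allowed patterns of one fixed length. Suppose also that the possible recurrence times of some allowed pattern have greatest common divisor $1$. Then the set supports a stationary finitely dependent process.

Apply this to the concatenations of the words $(1,2,\dots,11)$ and $(1,2,\dots,12)$, which are defined by their allowed pairs. We obtain a stationary $m_1$-dependent process $(\Lambda_t)$, with $m_1$ an absolute constant. It cuts time into \emph{frames} of length $11$ or $12$, and $\Lambda_t$ is the position of $t$ in its frame.

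Take the symbol process independent of $\Lambda$ and assign its symbols to successive frames, with symbol $1$ in the frame containing time $1$. Write signs as bits, with $+1$ as $1$ and $-1$ as $0$. In the frame of symbol $t$, arm $i$ pays
\[
1,\ 1,\ 0,\ u_{t,i},\ 0,\ m_t,\ 0,\ r_t,\ 0,\ s_iB_t,\ 0,
\]
followed by one more $0$ if the frame has length $12$.

The resulting process is stationary, since $\Lambda$ and the symbols are independent and stationary. It is also $m_0$-dependent with $m_0=m_1+24$. Indeed, a gap of $m_0$ rounds contains a whole frame. Given $\Lambda$, the symbols on the two sides of the gap are then independent by Lemma~\ref{lem:dep}, and each side has the stationary law. The parts of $\Lambda$ on the two sides are independent as well.

The choice of arm affects the expected pay-off only in the tenth position of a frame, where the conditional mean is $(1+\varepsilon s_i\delta_t)/2$. Two consecutive $1$'s occur only at the start of a frame. A policy that knows $\theta$ can therefore locate the frames and follow Lemma~\ref{lem:know} from the first complete frame on. Conversely, given $\Lambda$, any policy is a player of the game above: it chooses $i_t$ in the fourth position and $\sigma_t$ in the tenth.

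The first $n$ rounds contain $L\ge n/12-2$ complete frames and at most two incomplete ones. For $n\ge n_0$ we have $L\ge40w$ and $L+2\le n$. Apply Lemmas~\ref{lem:know} and~\ref{lem:blind} given $\Lambda$, and average over $\Lambda$ and $\theta$. For some $\theta$,
\[
\R(n)\ge\frac\varepsilon2\,E\Bigl(\frac L{30}-\frac L{100}-O(1)\Bigr)\ge c\,n\sqrt\rho ,
\]
provided $n_0$ is large enough. This proves (ii). \qed

\end{document}
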